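\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\veps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\vv}{{\rm v}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ip}[2]{\left(#1\,|\,#2\right)}
\newcommand{\wstar}{\stackrel{*}{\rightharpoonup}}

\title{\textsc{A short proof of the incompressible limits\\ at large Mach number\\ for a reduced MHD system}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
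{\footnotesize
Fanelli, Kwon and Wr\'oblewska-Kami\'nska identified the limit of a reduced compressible MHD system under a large magnetic pressure, with and without fast rotation, for finite energy weak solutions and ill-prepared data. We prove both of their theorems by one short argument. Its key is a symmetry between the wave operator and the Lie bracket with a test field, which turns the contribution of the waves to the convective term into $\veps$ times a time derivative, up to $O(\veps)$. The argument covers every adiabatic exponent $\gamma>1$. An appendix justifies one convergence which was stated on the whole time axis, but previously proved only on bounded intervals.
}

\paragraph*{2020 Mathematics Subject Classification:}{\small 35Q35 (primary); 35B25, 76W05 (secondary).}

\paragraph*{Keywords:}{\small reduced MHD system; incompressible limit; fast rotation; ill-prepared data; Lie bracket.}

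\section{Introduction}

A slightly compressible fluid started from ill-prepared data carries fast waves of amplitude $O(1)$. In a periodic box they cannot escape, and the velocity converges only weakly. The central task in an incompressible limit is then to show that the waves leave no trace in the convective term.

For the low Mach number limit of weak solutions, Lions and Masmoudi \cite{LM1,LM2} did so by showing that the acoustic contribution is asymptotically a gradient. Under fast rotation, Gallagher and Saint-Raymond \cite{GSR} introduced a compensated compactness argument which treats vertical averages and vertical oscillations separately, through their vorticity equations. It was adapted to compressible fluids in \cite{FGGN}.

Recently, Fanelli, Kwon and Wr\'oblewska-Kami\'nska \cite{FKW} used these techniques in a new regime, where the Mach number is fixed and incompressibility is enforced by a large magnetic pressure. The later papers \cite{Lebot,LL} on two-fluid models concern the classical low Mach number scaling. Our purpose is to give a simpler proof of the results of \cite{FKW}.

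\subsection{The system of equations}

For $\veps>0$ and $\kappa\in\{0,1\}$, the density $\rho$, the velocity $u$ and the scalar magnetic field $b$ obey
\begin{equation}\label{eq:MHD}
\left\{\begin{array}{l}
\pa_t\rho+\Div(\rho u)=0,\qquad\quad \pa_tb+\Div(bu)=0,\\[1ex]
\pa_t(\rho u)+\Div(\rho u\otimes u)+\nabla P(\rho)+\dfrac{\nabla b^2}{2\veps^2}+\dfrac{\kappa}{\veps}\,e_3\times\rho u=\Div\mathbb S .
\end{array}\right.
\end{equation}
The planar version of this model is due to Li and Sun \cite{LS}. The stress is
\[
\mathbb S=\mu\Big(\nabla u+{}^t\nabla u-\tfrac23\Div u\,{\rm Id}\Big)+\lambda\Div u\,{\rm Id},\qquad \mu>0,\quad \tfrac43\mu+\lambda>0 .
\]
The pressure $P\in C^1([0,\infty[)\cap C^2(]0,\infty[)$ satisfies $P(0)=0$ and $P'>0$ on $]0,\infty[$, and $P'(\rho)$ is comparable to $\rho^{\gamma-1}$ for $\rho>1$, with $\gamma>1$.

\paragraph{The domain.}
If $\kappa=0$, then $\Omega=\T^3$. If $\kappa=1$, then $\Omega=\T^2\times\,]0,1[$, with complete-slip boundary conditions. As in \cite{FKW}, the latter problem is understood as a periodic one on $\T^2\times(\R/2\mathbb Z)$, in which $\rho,b,u_1,u_2$ are even in $x_3$ and $u_3$ is odd.

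\subsection{Overview of the results and strategy of the proof}

The limit is the incompressible Navier--Stokes system if $\kappa=0$, and a quasi-geostrophic system if $\kappa=1$. As in \cite{FKW}, we start from the fact that $b/\rho$ stays $O(\veps)$-close to a constant. After that, two observations shorten the proof.

First, the magnetic perturbation and the momentum satisfy a \emph{closed} skew-symmetric system $\veps\pa_tU+LU=O(\veps)$. The density perturbation does not have to enter the analysis of the waves. Hence the product of density and magnetic perturbations, which is the additional nonlinear term handled in \cite{FKW}, never appears.

Second, for an admissible test field $\psi$, the convective term is the quadratic form of an operator $A_\psi$ built from the Lie bracket with $\psi$, and $\ip{LU}{A_\psi W}$ is \emph{symmetric} in $U$ and $W$ (Lemma \ref{l:sym}). One integration by parts in time then removes the waves, for both values of $\kappa$ at once. This replaces the Helmholtz decomposition, the splitting into vertical averages and oscillations, the auxiliary vorticity systems and the three separate cancellation computations of \cite[Sections 4 and 5]{FKW}.

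Let us mention the ideas on which this rests. Splitting along the kernel and the range of $L$ is the usual first step of averaging \cite{Sch}. That fast waves do not force the slow motion is known for several geophysical models \cite{EM}. The quantity we differentiate in time is a form of the pseudomomentum of Andrews and McIntyre \cite{AM}; see \cite{GV} for its description by Lie derivatives. We are not aware of an earlier use of it in the weak convergence method.

\section{Problem formulation and main results}

Here we fix the data and the class of solutions, both taken from \cite{FKW}, and state the theorems. Following that paper, $f_\veps\Subset X$ means that the family is bounded in $X$.

\subsection{Initial data}\label{ss:data}

Fix $\bar\rho,\bar b>0$. The data are $\rho_{0,\veps}=\bar\rho+\veps r_{0,\veps}$, $b_{0,\veps}=\bar b+\veps\beta_{0,\veps}$ and $u_{0,\veps}$, where
\[
r_{0,\veps}\wstar r_0,\quad \beta_{0,\veps}\wstar\beta_0\quad\text{in }L^\infty(\Omega),\qquad u_{0,\veps}\rightharpoonup u_0\quad\text{in }L^2(\Omega).
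\]
Throughout, $\veps$ is small.

\subsection{Finite energy weak solutions}

Let $\mathcal H$ be defined by $\mathcal H''(\rho)=P'(\rho)/\rho$ and $\mathcal H(\bar\rho)=\mathcal H'(\bar\rho)=0$, and set
\[
\mathcal E=\int_\Omega\Big(\frac12\rho|u|^2+\mathcal H(\rho)+\frac{(b-\bar b)^2}{2\veps^2}\Big).
\]

\begin{defin}\label{d:weak}
A \emph{global finite energy weak solution} is a triplet with $\rho,b\ge0$ and $u\in L^2_\loc(\R_+;H^1)$ such that:
\begin{itemize}
\item system \eqref{eq:MHD} holds in distributions, initial data included;
\item in the same sense, for $f\in\{\rho,b\}$ and every $B\in C^1$ which is constant for large arguments,
\begin{equation}\label{eq:ren}
\pa_tB(f)+\Div\big(B(f)u\big)=\big(B(f)-fB'(f)\big)\Div u;
\end{equation}
\item $\mathcal E(t)+\int_0^t\!\int_\Omega\mathbb S:\nabla u\le\mathcal E(0)$ for almost every $t>0$.
\end{itemize}
\end{defin}

The solutions considered in \cite[Theorem 2.3]{FKW} have one more property, which we also assume: the function $Z$, equal to $b/\rho$ where $\rho>0$ and to $1$ elsewhere, is a bounded weak solution of $\pa_tZ+u\cdot\nabla Z=0$. It is used only in the appendix.

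We shall use the commutator lemma of DiPerna and Lions \cite{DL}. If $u\in L^2_\loc(\R_+;H^1)$, $f\in L^\infty_\loc(\R_+;L^2)$ and $\pa_tf+\Div(fu)=G\in L^1_\loc$, then the space mollifications of $f$ solve the same equation with right-hand sides tending to $G$ in $L^1_\loc$. This justifies the chain and product rules for such equations. In particular, $|f|$ solves the equation with right-hand side ${\rm sgn}(f)\,G$.

\subsection{Main results}

Let $(\rho_\veps,u_\veps,b_\veps)$ be solutions issued from the data of Subsection \ref{ss:data}, and put
\[
r_\veps=\frac{\rho_\veps-\bar\rho}{\veps},\qquad \beta_\veps=\frac{b_\veps-\bar b}{\veps},\qquad \alpha_\veps=\bar\rho\,\beta_\veps-\bar b\,r_\veps,\qquad c_0=\frac{\bar b}{\bar\rho}.
\]

\begin{thm}\label{th:0}
Let $\kappa=0$ and $\gamma>1$. Then $\rho_\veps\to\bar\rho$ and $b_\veps\to\bar b$ in $L^\infty(\R_+;L^2)$, at rate $O(\veps)$. Along a subsequence, $u_\veps\rightharpoonup u$ in $L^2_\loc(\R_+;H^1)$ and $\sqrt{\rho_\veps}\,u_\veps\wstar\sqrt{\bar\rho}\,u$ in $L^\infty(\R_+;L^2)$. The limit is a weak solution, with initial datum $u_0$, of
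\[
\pa_tu+\Div(u\otimes u)+\nabla\pi-\frac{\mu}{\bar\rho}\,\Delta u=0,\qquad \Div u=0 .
\]
\end{thm}

For the rotating case, the index $h$ refers to $x_h=(x_1,x_2)$, we write $\nabla_h^\perp=(-\pa_2,\pa_1)$, and $\av{\cdot}$ is the vertical average.

\begin{thm}\label{th:1}
Let $\kappa=1$ and $\gamma>1$. Along a subsequence:
\begin{itemize}
\item $(r_\veps,\beta_\veps,\alpha_\veps)\wstar(r,\beta,\alpha)$ in $L^\infty(\R_+;L^2)$, with $\beta=\beta(t,x_h)$ and $\alpha=\bar\rho\beta-\bar br$;
\item $u_\veps\rightharpoonup c_0(\nabla_h^\perp\beta,0)$ in $L^2_\loc(\R_+;H^1)$;
\item $\alpha_\veps\to\alpha$ strongly in $L^\infty(\R_+;H^{-1})$.
\end{itemize}
In the weak sense, one has
\[
\left\{\begin{array}{l}
\pa_t\alpha+c_0\nabla_h^\perp\beta\cdot\nabla_h\alpha=0,\\[1ex]
\pa_t\Big(\dfrac{\beta}{c_0}-\bar\rho c_0\Delta_h\beta-\dfrac{\av\alpha}{\bar\rho c_0}\Big)-\bar\rho c_0^2\,\nabla_h^\perp\beta\cdot\nabla_h\Delta_h\beta+\mu c_0\Delta_h^2\beta=0 .
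\end{array}\right.
\]
The initial values of the two quantities under $\pa_t$ are $\bar\rho\beta_0-\bar br_0$ and $\av{r_0}-\bar\rho\av{\omega_0}$, where $\omega_0=\pa_1u_{0,2}-\pa_2u_{0,1}$.
\end{thm}

\begin{rem}
These statements contain Theorems 2.4 and 2.6 of \cite{FKW}, where $\gamma>3/2$ and the convergences are in $L^m$ and $W^{-1,m}$, with $m=\min\{2,\gamma\}$. The factor $\mu$ in front of $\Delta_h^2\beta$ is missing there, and we have restored it.
\end{rem}

\begin{rem}\label{r:global}
The strong convergence of $\alpha_\veps$ is stated on all of $\R_+$ in \cite{FKW}, but the argument given there (Subsection 3.4) is local in time. Sections \ref{s:bounds} and \ref{s:conv} prove both theorems with this convergence uniform on bounded time intervals. They thus replace the whole proof in \cite{FKW}. The passage to $\R_+$ needs different estimates and is carried out in Appendix \ref{s:app}; nothing else depends on it.
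\end{rem}

\section{Uniform bounds and weak convergence}\label{s:bounds}

We first normalise the constants. Put $c=\bar b/\sqrt{\bar\rho}$, and replace
\[
(\rho,\,b,\,\veps,\,\kappa,\,\mu,\,\lambda,\,P)\quad\text{by}\quad\big(\rho/\bar\rho,\ b/\bar b,\ \veps/c,\ \kappa/c,\ \mu/\bar\rho,\ \lambda/\bar\rho,\ P(\bar\rho\,\cdot)/\bar\rho\big).
\]
The system keeps its form, while $r$, $\beta$, $\alpha$ are multiplied by $c/\bar\rho$, $c/\bar b$, $c/(\bar\rho\bar b)$. So from now on $\bar\rho=\bar b=1$ and $\kappa\ge0$. We work on the torus, $\int$ is the space average, and $\|\cdot\|_p$ is the $L^p$ norm. We set
\[
Jv=\kappa\,e_3\times v,\qquad V_\veps=\rho_\veps u_\veps=u_\veps+\veps r_\veps u_\veps .
\]

\subsection{Estimates from the transport structure and the energy}

For some $C_0$, the data satisfy $c_-\rho_{0,\veps}\le b_{0,\veps}\le c_+\rho_{0,\veps}$ with $c_\pm=1\pm C_0\veps$. Such inequalities are known to persist in two-fluid models \cite{VWY,LS}; we include a proof.

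\begin{lemma}\label{l:comp}
One has $c_-\rho_\veps\le b_\veps\le c_+\rho_\veps$, that is, $|\alpha_\veps|\le C_0\rho_\veps$.
\end{lemma}

\begin{proof}
Drop the index $\veps$ and fix $a>0$. Let $B_j\in C^1$ be concave, equal to the identity on $[0,j]$ and constant on $[3j,\infty[$. Write \eqref{eq:ren} for $f_1=B_j(a\rho)$ and $f_2=B_j(b)$, and apply the chain rule to $|f_1-f_2|$. Then $\min\{f_1,f_2\}$ solves the continuity equation with a source bounded by $b\,\mathbf 1_{b\ge j}|\Div u|$. This tends to $0$ in $L^1_\loc$ as $j\to\infty$, so $\int\min\{a\rho,b\}$ is conserved. Taking $a=c_\pm$ gives $\int\min\{c_-\rho,b\}=\int c_-\rho$ and $\int\min\{c_+\rho,b\}=\int b$.
\end{proof}

The initial energies are bounded, $P\le C(1+\mathcal H)$, and $\int\mathbb S:\nabla u\ge\min\{\mu,\frac43\mu+\lambda\}\|\nabla u\|_2^2$. The energy bounds $\beta_\veps$ in $L^\infty(\R_+;L^2)$. By the lemma, the same bound holds for $\rho_\veps$, hence for $\alpha_\veps$, hence for $r_\veps=\beta_\veps-\alpha_\veps$. Altogether,
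\begin{equation}\label{ub}
\begin{gathered}
r_\veps,\ \beta_\veps,\ \alpha_\veps,\ \sqrt{\rho_\veps}\,u_\veps\Subset L^\infty(\R_+;L^2),\qquad V_\veps\Subset L^\infty(\R_+;L^{4/3}),\\
P(\rho_\veps)\Subset L^\infty(\R_+;L^1),\qquad\nabla u_\veps\Subset L^2(\R_+;L^2).
\end{gathered}
\end{equation}
Since $\int u_\veps=\int V_\veps-\veps\int r_\veps u_\veps$, the Poincar\'e inequality gives
\begin{equation}\label{poinc}
\|u_\veps\|_{H^1}\le C\Big(\|\nabla u_\veps\|_2+\Big|\int V_\veps\Big|\Big),
\end{equation}
so $u_\veps\Subset L^2_\loc(\R_+;H^1)$.

\subsection{First convergence properties}\label{ss:first}

Extract weak limits $r,\beta,\alpha,u$ in these spaces. Both $V_\veps-u_\veps$ and $(\sqrt{\rho_\veps}-1)u_\veps$ are $O(\veps)$ in $L^2_\loc(\R_+;L^{3/2})$. Hence $V_\veps$ and $\sqrt{\rho_\veps}\,u_\veps$ also converge weakly to $u$, and $u\in L^\infty(\R_+;L^2)$.

By linearity, $\pa_t\alpha_\veps+\Div(\alpha_\veps u_\veps)=0$. The Fourier coefficients of $\alpha_\veps$ are therefore equicontinuous in time. With the $L^2$ bound, the Ascoli theorem yields $\alpha_\veps\to\alpha$ in $C([0,T];H^{-1})$ for every $T$. Pairing this with the weak convergence of $u_\veps$ in $L^2(0,T;H^1)$, we get
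\begin{equation}\label{eq:alpha}
\pa_t\alpha+\Div(\alpha u)=0,\qquad \alpha_{|t=0}=\beta_0-r_0 .
\end{equation}

\subsection{The system of waves}

On pairs formed by a scalar and a vector field, define
\[
L(\sigma,v)=\big(\Div v,\ \nabla\sigma+Jv\big).
\]
This operator is skew-symmetric for the $L^2$ product $\ip{\cdot}{\cdot}$. Because $b_\veps u_\veps=V_\veps+\veps\alpha_\veps u_\veps$, the pair $U_\veps=(\beta_\veps,V_\veps)$ satisfies
\begin{equation}\label{eq:wave}
\veps\,\pa_tU_\veps+LU_\veps=\veps F_\veps,
\end{equation}
where
\[
F_\veps=\Big(-\Div(\alpha_\veps u_\veps),\ \Div(\mathbb S_\veps-V_\veps\otimes u_\veps)-\nabla\big(P(\rho_\veps)+\tfrac12\beta_\veps^2\big)\Big).
\]
By \eqref{ub}, $F_\veps$ consists of space derivatives of functions bounded in $L^2_\loc(\R_+;L^1)$. Letting $\veps\to0$ gives $L(\beta,u)=0$, so $\Div u=0$. If $\kappa>0$, it also gives $\pa_3\beta=0$ and $\kappa u_h=\nabla_h^\perp\beta$. Then $\pa_3u_3=0$, and $u_3=0$ because it is odd.

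\section{Proof of convergence}\label{s:conv}

It remains to pass to the limit in the convective term. Call a smooth field $\psi$ \emph{admissible} if $\Div\psi=0$ and $J\psi$ is a gradient. Equivalently, $\psi$ is the vector part of an element of $\ker L$. We write $U^\vv$ for the vector part of a pair $U$.

\subsection{A symmetry of the wave operator}

For admissible $\psi$, set
\[
A_\psi(\sigma,v)=\big(\psi\cdot\nabla\sigma,\ [\psi,v]\big),\qquad [\psi,v]=\psi\cdot\nabla v-v\cdot\nabla\psi .
\]

\begin{lemma}\label{l:sym}
For all smooth pairs $U=(\sigma,v)$ and $W=(\tau,w)$,
\[
\ip{U}{A_\psi U}=-\int v\otimes v:\nabla\psi,\qquad\quad \ip{LU}{A_\psi W}=\ip{LW}{A_\psi U}.
\]
\end{lemma}

\begin{proof}
The operator $\psi\cdot\nabla$ is skew-symmetric, which gives the first identity. For the second, write $J\psi=\nabla\phi$. Since $\Div[\psi,w]=\psi\cdot\nabla\Div w$, we have
\[
\int\nabla\sigma\cdot[\psi,w]=\int(\psi\cdot\nabla\sigma)\Div w .
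\]
Since $J$ is constant and skew, $-Jv\cdot(w\cdot\nabla\psi)=v\cdot\nabla^2\phi\,w$. Therefore
\[
\ip{LU}{A_\psi W}=\int\Big((\psi\cdot\nabla\tau)\Div v+(\psi\cdot\nabla\sigma)\Div w\Big)+\int Jv\cdot(\psi\cdot\nabla w)+\int v\cdot\nabla^2\phi\,w .
\]
Each of the three integrals is symmetric in $U$ and $W$. For the middle one, this is because $J$ and $\psi\cdot\nabla$ are skew and commute.
\end{proof}

\subsection{Convergence of the convective term}

Let $S_N$ be the Fourier projection on frequencies $|k|\le N$, and write $f^N=S_Nf$. Let $E_N$ be the finite-dimensional space of pairs with these frequencies, and $\Pi$ the orthogonal projection on $\ker L$. Both $L$ and $\Pi$ commute with $S_N$. Constants denoted by $C_N$ may depend on $N$; those denoted by $C$ do not.

\begin{lemma}\label{l:av}
Fix $N$. On bounded intervals $I=I_\veps$, let $U=U_\veps$ take values in $E_N$ and solve $\veps U'+LU=\veps F$, with $U\Subset L^2\cap L^\infty(I)$ and $F\Subset L^2(I)$. Then $X=\Pi U$ satisfies $X'=\Pi F$, and the following hold.
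\begin{enumerate}
\item[(i)] If $W\Subset L^2\cap L^\infty(I;E_N)$ and $W'\Subset L^2(I;E_N)$, then $\int_I\ip{U-X}{W}=O(\veps)$.
\item[(ii)] If $\psi(t)$ is admissible, $\psi\Subset L^\infty(I;C^1)$ and $\pa_t\psi\Subset L^2(I;C^1)$, then
\[
\int_I\int\big(U^\vv\otimes U^\vv-X^\vv\otimes X^\vv\big):\nabla\psi=O(\veps).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Being skew, $L$ is invertible on the orthogonal complement of its kernel in $E_N$. Put $Y=L^{-1}(U-X)$ and $G=L^{-1}(F-\Pi F)$. They obey the same bounds as $U$ and $F$, and
\[
U=X+LY,\qquad X'=\Pi F,\qquad LY=\veps\,(G-Y').
\]
An integration by parts in time gives (i). In (ii), the terms which are bilinear in $X$ and $LY$ are covered by (i). For the remaining term, Lemma \ref{l:sym} gives
\begin{align*}
-\int(LY)^\vv\otimes(LY)^\vv:\nabla\psi&=\ip{LY}{A_\psi LY}=\veps\ip{LY}{A_\psi G}-\veps\ip{LY}{A_\psi Y'}\\
&=\veps\ip{LY}{A_\psi G}+\frac\veps2\ip{LY}{A_{\pa_t\psi}Y}-\frac\veps2\,\ddt\ip{LY}{A_\psi Y}.
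\end{align*}
The integral of the right-hand side over $I$ is $O(\veps)$.
\end{proof}

Apply the lemma on $I=[0,T]$ to $U_\veps^N$, which solves the projection of \eqref{eq:wave}. The family $\Pi U_\veps^N$ is bounded in $H^1(I;E_N)$, hence relatively compact in $C(I;E_N)$. By (i), it has the same weak limit as $U_\veps^N$. So
\begin{equation}\label{conv:X}
\Pi U_\veps^N\longrightarrow(\beta^N,u^N)\qquad\text{uniformly on }I .
\end{equation}
Let $\psi(t,x)$ be smooth, and admissible at each time. By (ii),
\[
\int_I\int V_\veps^N\otimes V_\veps^N:\nabla\psi\longrightarrow\int_I\int u^N\otimes u^N:\nabla\psi .
\]
To remove the truncation, use $V_\veps=u_\veps+\veps r_\veps u_\veps$, the bound $\|u_\veps-u_\veps^N\|_2\le N^{-1}\|u_\veps\|_{H^1}$ and the embedding $H^1\subset L^6$. They give
\begin{equation}\label{trunc}
\big\|V_\veps\otimes u_\veps-V_\veps^N\otimes V_\veps^N\big\|_{6/5}\le\big(CN^{-1}+C_N\veps\big)\|u_\veps\|_{H^1}^2 .
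\end{equation}
Letting $\veps\to0$ and then $N\to\infty$, we conclude that
\begin{equation}\label{conv:conv}
\int_I\int V_\veps\otimes u_\veps:\nabla\psi\longrightarrow\int_I\int u\otimes u:\nabla\psi .
\end{equation}

\subsection{Conclusions}

Let $(\phi,\psi)$ be smooth, compactly supported in $t\in[0,\infty[$, and in $\ker L$ at each time. Test the momentum equation with $\psi$, test $\pa_tr_\veps+\veps^{-1}\Div V_\veps=0$ with $\phi$, and add. Both pressures disappear, and the singular terms add up to $\veps^{-1}V_\veps\cdot(J\psi+\nabla\phi)=0$. By \eqref{conv:conv}, the limit is
\begin{equation}\label{eq:lim}
\int_0^\infty\!\!\int\Big(u\cdot\pa_t\psi+r\,\pa_t\phi+u\otimes u:\nabla\psi-\mu\nabla u:\nabla\psi\Big)+\int\big(u_0\cdot\psi(0)+r_0\,\phi(0)\big)=0 .
\end{equation}

\paragraph{The case $\kappa=0$.}
Take $\phi=0$ and any divergence-free $\psi$. Then \eqref{eq:lim} is the weak form of the Navier--Stokes system. Theorem \ref{th:0} is proved.

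\paragraph{The case $\kappa>0$.}
Take $\phi=\kappa\vartheta$ and $\psi=(\nabla_h^\perp\vartheta,0)$, with $\vartheta=\vartheta(t,x_h)$. With $\omega=\pa_1u_2-\pa_2u_1=\Delta_h\beta/\kappa$, identity \eqref{eq:lim} is the weak form of
\begin{equation}\label{eq:QG}
\pa_t\big(\kappa\av r-\omega\big)-u\cdot\nabla\omega+\mu\Delta_h\omega=0,
\end{equation}
with initial value $\kappa\av{r_0}-\av{\omega_0}$. In the original variables, $u_h=c_0\nabla_h^\perp\beta$ and \eqref{eq:QG} reads
\[
\pa_t\big(\av r-\bar\rho\omega\big)-\bar\rho\,u\cdot\nabla\omega+\mu\Delta_h\omega=0,\qquad \omega=c_0\Delta_h\beta,\qquad r=\frac{\beta}{c_0}-\frac{\alpha}{\bar\rho c_0}.
\]
Together with \eqref{eq:alpha}, this proves Theorem \ref{th:1}, up to the point left open in Remark \ref{r:global}.

\appendix
\section{Convergence of $\alpha_\veps$ on the whole time axis}\label{s:app}

Let $\kappa>0$, and keep the normalisation of Section \ref{s:bounds}. All functions are taken weakly continuous in time when their equations allow it. We shall prove that, for every smooth $\chi$ even in $x_3$ and all intervals $I=[s_\veps,t_\veps]$ with $s_\veps\to\infty$,
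\begin{equation}\label{goal}
\int\big(\alpha_\veps(t_\veps)-\alpha_\veps(s_\veps)\big)\chi\longrightarrow0 .
\end{equation}
This suffices. Indeed, given $\delta>0$, it provides $T$ such that $|\int(\alpha_\veps(t)-\alpha_\veps(T))\chi|\le\delta$ for all $t\ge T$ and all small $\veps$. The limit $\alpha$ inherits this bound. By Subsection \ref{ss:first}, $\int(\alpha_\veps-\alpha)\chi\to0$ uniformly on $\R_+$, and the $L^2$ bound then gives convergence in $L^\infty(\R_+;H^{-1})$.

We first obtain bounds which are square integrable over $\R_+$. Then we show that the component in $\ker L$ is small at large times, and that it controls \eqref{goal}. The index $\veps$ is omitted.

\subsection{Global bounds}

\paragraph{A moving frame.}
The vector $M=\int V/\int\rho$ is horizontal and solves $\veps M'+JM=0$. Hence $y(t)=\int_0^tM$ is $O(\veps)$, uniformly in $t$. Evaluate all unknowns at $x+y(t)$, and subtract $M$ from $u$. This preserves the equations, the parities, Lemma \ref{l:comp} and \eqref{ub}, and it changes $\int\alpha\chi$ by $O(\veps)$. We may thus assume $\int V=0$. By \eqref{poinc},
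\[
D(t):=\|u(t)\|_{H^1}\Subset L^2(\R_+).
\]

\paragraph{A reference state with constant total pressure.}
Truncate the (normalised) function $Z$ to $[c_-,c_+]$. It is still transported by $u$, and $b=Z\rho$. For a constant $\ell=1+O(\veps)$, define functions $\rho_*$ and $b_*=Z\rho_*$ of $Z$ by
\[
\tfrac12b_*^2+\veps^2P(\rho_*)=\tfrac12\ell^2 .
\]
Then $b_*=\ell+O(\veps^2)$, and $\theta=\rho/\rho_*=b/b_*$ solves the continuity equation. By the intermediate value theorem, we can choose $\ell$ so that $\int\theta=1$. Write
\[
\theta=1+\veps h,\qquad\rho_*=1+\veps g,\qquad\alpha=z\theta,\quad\text{with } z=(b_*-\rho_*)/\veps .
\]
We have $h=\beta-\int\beta+O(\veps)$ in $L^\infty(\R_+;L^2)$. The functions $g$ and $z$ are uniformly bounded and transported by $u$, so
\begin{equation}\label{gz}
\|\pa_tg\|_{H^{-1}}+\|\pa_tz\|_{H^{-1}}\le CD .
\end{equation}
The two pressure terms in \eqref{eq:MHD} add up to $\veps^{-1}\nabla p$, where
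\[
p=b_*^2\,h\,\big(1+\tfrac12\veps h\big)+\veps\big(P(\rho_*\theta)-P(\rho_*)\big)=:h+\veps R .
\]
Put $\tau=\min\{h,1/\veps\}$ and $\eta=\int p\tau$. Both terms of $p$ have the sign of $h$. Considering $\{\theta\le2\}$ and $\{\theta>2\}$ separately, we find
\begin{equation}\label{eta}
\|h\|_2^2\le C\eta\le C,\qquad\quad\|R\|_1\le C\big(\|h\|_2+\eta\big)\le C\sqrt\eta .
\end{equation}

\paragraph{The pressure estimate.}
We use a test function of the type familiar from decay estimates for compressible flows (see \cite{PS}), namely $\Phi=\nabla\Delta^{-1}(\tau-\int\tau)$. By the chain rule,
\[
\veps\,\pa_t\tau=-\Div\big(\min\{\theta,2\}\,u\big)+2\cdot\mathbf 1_{\theta>2}\Div u .
\]
Since $|\veps\tau|\le1$ and $|\tau|\le|h|$, elliptic estimates give
\[
\|\Phi\|_{H^1}\le C\|h\|_2,\qquad\|\veps\nabla\Phi\|_6\le C,\qquad\|\veps\pa_t\Phi\|_3\le CD .
\]
Also $\|V\|_{3/2}\le CD$ and $\|V\otimes u\|_{6/5}\le CD^2$. Testing the momentum equation with $\veps\Phi$ (after mollification in space) yields
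\[
\eta-\int p\int\tau\ \le\ \veps\,\ddt\int V\cdot\Phi+CD^2+CD\|h\|_2 .
\]
Here $|\int p|\le C$ and $\int V\cdot\Phi$ is bounded. As $\int h=0$, we also have $|\int\tau|=\int(h-1/\veps)_+\le\veps\|h\|_2^2$. By \eqref{eta}, it follows that $\int_0^\infty\eta\le C$.

From now on, $U=(h,V)$. Since $\theta u=V-\veps g\theta u$, this pair solves \eqref{eq:wave} with
\[
F=\big(\Div(g\theta u),\ \Div(\mathbb S-V\otimes u)-\nabla R\big).
\]
We have shown that $h\Subset L^2(\R_+;L^2)$, $U^N\Subset L^2\cap L^\infty(\R_+)$ and $F^N\Subset L^2(\R_+)$. Thus Lemma \ref{l:av} applies to $U^N$ on $I$, whatever the length of $I$.

\subsection{The slow component at large times}

Let $X=\Pi U^N=(\sigma,\psi)$. We claim that, for each $N$,
\begin{equation}\label{small}
\|X\|_{L^\infty(I;L^2)}+\|X\|_{L^2(I;L^2)}\longrightarrow0 .
\end{equation}

For the first norm, translate the solutions in time by arbitrary points of $I$. Away from the initial time, Sections \ref{s:bounds} and \ref{s:conv} use only the equations and the uniform bounds. Hence a subsequence of the translates converges to a solution $(\beta,u,\alpha)$ of \eqref{eq:alpha} and \eqref{eq:QG} on all of $\R$, with $u\in L^2(\R;H^1)\cap L^\infty(\R;L^2)$. Subtract from $\beta$ its mean, which is constant. The two equations combine into
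\[
\pa_t\big(\kappa\beta-\kappa^{-1}\Delta_h\beta\big)+\kappa\Div(\av\alpha u)-\Div(\omega u)+\mu\Delta_h\omega=0 .
\]
This equation is two-dimensional, so $u\in L^4_{t,x}$ and all terms lie in $L^2_\loc(\R;H^{-2})$. We may therefore test it with $\beta\in L^2(\R;H^2)$. As $u\cdot\nabla\beta=0$, we obtain
\[
\ddt\big(\|\beta\|_2^2+\|u\|_2^2\big)=-2\mu\|\nabla u\|_2^2 .
\]
The energy is thus nonincreasing. It is also integrable over $\R$, so it vanishes. By \eqref{conv:X}, $X$ tends to $0$ at the chosen points.

For the second norm, $X'=\Pi F^N$ gives
\[
\frac12\ddt\|X\|_2^2=-\int g\,\theta u\cdot\nabla\sigma+\mu\int u^N\cdot\Delta\psi+\int V\otimes u:\nabla\psi .
\]
Integrate over $I$. The left-hand side and the last term tend to $0$, by what we have just proved. In the other two terms, replace $\theta u$ and $u^N$ by $V^N$. Since $\|\nabla\sigma\|_2=\|J\psi\|_2\le\kappa\|X\|_2$, this costs at most $CN^{-1}+C_N\veps$. Next replace $V^N$ by $\psi$, using Lemma \ref{l:av}(i) and \eqref{gz}, at a cost $C_N\veps$. Now $\psi\cdot\nabla\sigma=-\psi\cdot J\psi=0$, and so
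\[
\limsup_{\veps\to0}\int_I\|\nabla\psi\|_2^2\le CN^{-1}.
\]
Since $X$ has zero mean, $\|X\|_2\le C\|\nabla\psi\|_2$. Since $\|X\|_2$ is nondecreasing in $N$, claim \eqref{small} follows.

\subsection{A duality argument}

At each time, consider the Stokes problem
\begin{equation}\label{dual}
\mu\Delta\Psi+\veps^{-1}\big(\rho_*J\Psi+\nabla q\big)=f,\qquad\Div\Psi=0,\qquad\int q=0,
\end{equation}
for fields $f,\Psi$ with the parity of $u$. Testing with $\Psi$ controls $\nabla\Psi$. Integrating gives $J\int\rho_*\Psi=\veps\int f$, which controls the horizontal mean, and the vertical mean vanishes by parity. Hence $\|\Psi\|_{H^1}\le C\|f\|_{H^{-1}}$, and the Fredholm alternative provides a unique solution.

Take $f=z\nabla\chi$, and set $\Theta=(q,\Psi)$. Then
\[
L\Theta=(0,\veps K),\qquad K=f-gJ\Psi-\mu\Delta\Psi .
\]
Testing with $\Delta\Psi^N$, which annihilates $J\Psi+\nabla q$, bounds $\Psi$ in $H^2$. Time difference quotients show that $\pa_t\Theta$ solves \eqref{dual} with source $\pa_tf-\pa_tg\,J\Psi$. Multiplication by $H^2$ functions is bounded on $H^{-1}$, so \eqref{gz} gives
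\begin{equation}\label{Theta}
\|\Psi\|_{H^2}+\|q\|_{H^1}+\|K\|_2\le C,\qquad\|\pa_t\Psi\|_{H^1}+\|\pa_tK\|_{H^{-1}}\le CD .
\end{equation}
Moreover, $\veps\mu\Delta\Psi$ is the Leray projection of $\veps f-\rho_*J\Psi$, so it is bounded in $L^6$. By interpolation, $\|\veps\Delta\Psi\|_3\le C\sqrt\veps$.

These bounds allow us to test the equations for $h$ and $V$ with $q$ and $\Psi$. Comparing the result with $\ddt\int\alpha\chi=\int\theta u\cdot f$ and \eqref{dual}, we get
\begin{equation}\label{drift}
\ddt\Big(\int\alpha\chi-\ip U\Theta\Big)=\veps\mu\int hu\cdot\Delta\Psi-\ip{U}{\pa_t\Theta}-\int V\otimes u:\nabla\Psi .
\end{equation}
We integrate over $I$ and estimate each term.

The first term on the right contributes $O(\sqrt\veps)$, because $hu\Subset L^1(\R_+;L^{3/2})$.

For the two pairings, write $U=X+LY+(U-U^N)$, as in Lemma \ref{l:av}. The middle part is handled by $\ip{LY}{\Theta}=-\veps\int Y^\vv\cdot K$ and the same identity for $\pa_t\Theta$. For the last part, \eqref{Theta} and $\nabla q=\veps K-J\Psi$ give
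\begin{gather*}
\|q-q^N\|_2+\|\Psi-\Psi^N\|_4\le CN^{-1},\\
\|\pa_t(q-q^N)\|_2+\|\pa_t(\Psi-\Psi^N)\|_3\le C\big(N^{-1/2}+\veps\big)D .
\end{gather*}
Recall that $\|V\|_{4/3}\le C$ and $\|V\|_{3/2}\le CD$. It follows that
\[
\sup_I\big|\ip{U-X}{\Theta}\big|+\int_I\big|\ip{U-X}{\pa_t\Theta}\big|\le CN^{-1/2}+C_N\veps .
\]
The corresponding terms with $X$ tend to $0$ by \eqref{small}.

In the convective term, \eqref{trunc} lets us replace $V\otimes u$ by $V^N\otimes V^N$, at a cost $CN^{-1}+C_N\veps$. Then only $\Psi^{2N}$ contributes. Since $L\Theta=O(\veps)$, we can replace it by the admissible field $(\Pi\Theta^{2N})^\vv$, at a cost $C_N\veps$. Lemma \ref{l:av}(ii) and \eqref{small} show that what remains tends to $0$.

Thus the upper limit of the absolute value of the integral in \eqref{goal} is at most $CN^{-1/2}$, for every $N$. This proves \eqref{goal} and completes the proof of Theorem \ref{th:1}.

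\end{document}
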